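\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\Va}{\mathcal V}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Sharp dual Cheeger estimates]{Sharp dual Cheeger estimates for higher eigenvalues of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Hua and Jost estimated the top of the spectrum of an infinite graph by its dual Cheeger constant. We prove an asymptotically optimal estimate of this kind for the $k$-th largest eigenvalue $\bar\lambda_k$ and the $k$-way dual Cheeger constant $\bar h_k$. As $k\to\infty$, the supremum of $1-\bar h_k$ over graphs with $\bar\lambda_k\ge 2-\lambda$ is $(1+o(1))\operatorname{erf}\sqrt{\frac12\lambda\log k}$, uniformly in $0<\lambda\le1$. The same holds for signed graphs, and in particular for the higher-order Cheeger inequality. We also show that the best constant in the corresponding inequality for disjointly supported functions is $(\frac12+o(1))\log k$, and that a gap after the $k$-th eigenvalue removes all dependence on $k$.
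\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cheeger's inequality says that a small eigenvalue of the Laplace operator is always caused by a set with small boundary. On a graph the spectrum of the normalized Laplace operator $\Delta$ lies in $[0,2]$, and its upper end has a geometric meaning as well: spectrum near $2$ is caused by subgraphs that are almost bipartite and almost disconnected from the rest. For finite graphs this was made quantitative by Bauer and Jost \cite{BJ13} and by Trevisan \cite{Tre12}.

Infinite graphs were treated by Bauer, Hua and Jost \cite{BHJ14}. For a set $\Omega$ of vertices let $\bar h(\Omega)$ be the supremum of
\begin{equation}\label{ratio}
\frac{2|E(V_1,V_2)|}{\vol(V_1)+\vol(V_2)}
\end{equation}
over disjoint finite sets $V_1,V_2\subset\Omega$, and let $\bar\lambda(\Omega)$ be the top of the spectrum of the Dirichlet Laplace operator on $\Omega$. Their dual Cheeger inequality states that
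\begin{equation}\label{BHJ}
2\bar h(\Omega)+h(\Omega)\le\bar\lambda(\Omega)\le 1+\sqrt{1-(1-\bar h(\Omega))^2},
\end{equation}
where $h$ is the Cheeger constant. They obtain the same estimate for the top of the essential spectrum in terms of the constants at infinity, and show that for graphs without self-loops $\bar h_\infty=0$ holds exactly when the essential spectrum is $\{1\}$.

Homogeneous trees attain the upper bound in \eqref{BHJ}. The purpose of this paper is to find the optimal form of that bound for the rest of the upper spectrum. Let $\bar\lambda_k(\Omega)$ be the $k$-th largest Dirichlet eigenvalue, defined by the min-max principle if $\Omega$ is infinite. Let $\bar h_k(\Omega)$ be the supremum, over $k$ mutually disjoint pairs $(V_1,V_2)$ with $V_1\cup V_2\ne\emptyset$, of the smallest of the $k$ ratios \eqref{ratio}. These constants were introduced by Liu \cite{Liu15}, who proved for finite graphs that
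\begin{equation}\label{Liu}
\tfrac12(2-\bar\lambda_k)\le 1-\bar h_k\le Ck^3\sqrt{2-\bar\lambda_k}.
\end{equation}
Atay and Liu \cite{AL20} extended \eqref{Liu} to signed graphs. We know of no better bound for exactly $k$ pairs.

More is known at the bottom of the spectrum. For the $k$-way Cheeger constant $h_k$, Lee, Oveis Gharan and Trevisan \cite{LOT14} proved $h_k\le Ck^2\sqrt{\lambda_k}$. They, and Louis, Raghavendra, Tetali and Vempala \cite{LRTV12}, also obtained the bound $C\sqrt{\lambda_k\log k}$ for a constant fraction of $k$ sets. Recently Li \cite{Li26}, improving a bound of Lau, proved $h_k\le C\sqrt{\lambda_k\log(k+1)}$ for finite graphs. This has the optimal order, with an unspecified absolute constant $C$.

Our main result, proved in Section \ref{S5}, gives the optimal order at the top of the spectrum, and the optimal leading constant at both ends. Let
\[
Q(z)=\Pb(|Z|>z)=1-\operatorname{erf}(z/\sqrt2),\qquad z\in[0,\infty],
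\]
where $Z$ is a standard normal variable.

\begin{theo}[see Theorem \ref{main}]\label{introA}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. For every graph, every set of vertices $\Omega$ and every $1\le k\le\sharp\Omega$, if $\bar h_k(\Omega)=Q(z)$, then
\[
\bar\lambda_k(\Omega)\le 2-\min\left\{\frac{z^2}{(1+\eta)\log k+C_\eta},\ \frac1{C_\eta}\right\}.
\]
In particular,
\[
1-\bar h_k(\Omega)\le\sqrt{\tfrac2\pi\big((1+\eta)\log k+2C_\eta\big)\big(2-\bar\lambda_k(\Omega)\big)}.
\]
The same estimates hold with $1-h_k$ and $2-\lambda_k$ in place of $\bar h_k$ and $\bar\lambda_k$.
\end{theo}

The first estimate is also informative when $\bar h_k$ is small. For instance, $\bar h_k\le k^{-\gamma}$ with $\gamma>0$ and $k\ge2$ keeps $\bar\lambda_k$ at a distance from $2$ that depends only on $\gamma$. In Section \ref{S8} we show that the coefficient of $\log k$ cannot be lowered at any scale. This determines the extremal function asymptotically.

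\begin{theo}[see Corollary \ref{extremal}]\label{introB}
As $k\to\infty$, uniformly in $0<\lambda\le1$,
\[
\sup\big\{1-\bar h_k(\Omega):\ \bar\lambda_k(\Omega)\ge2-\lambda\big\}=(1+o(1))\operatorname{erf}\sqrt{\tfrac12\lambda\log k},
\]
where the supremum runs over all graphs and all $\Omega$. The same formula holds for $\sup\{h_k(\Omega):\lambda_k(\Omega)\le\lambda\}$.
\end{theo}

In Section \ref{S6} we replace sets by functions. Let $\Lambda_k$ be the least number such that there are $k$ disjointly supported functions with Rayleigh quotients at most $\Lambda_k$. Miclo \cite{Mic08} conjectured that $\Lambda_k\le C(k)\lambda_k$. This was proved in \cite{LOT14} with $C(k)=O(k^6)$, and \cite[Section 1]{Li26} describes a later improvement. We show in Theorem \ref{functions} and Example \ref{cube} that the best constant, for $\Delta$ as well as for $2-\Delta$, is
\[
C(k)=\big(\tfrac12+o(1)\big)\log k .
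\]
In Section \ref{S7} we prove that $\min\{\Lambda_k,\lambda_{k+1}\}\le C\lambda_k$ with an absolute constant $C$. Thus a gap of constant ratio after $\lambda_k$ gives $h_k\le\sqrt{2C\lambda_k}$, and likewise at the top. The corresponding result of \cite{LOT14} needs a ratio of order $\log^2k$ and produces fewer than $k$ sets. In Section \ref{S9} we return to the essential spectrum. We bound the number of eigenvalues above it, and extend the criterion of \cite{BHJ14} to graphs with self-loops.

The estimates of Sections \ref{S5}--\ref{S7} rest on a decomposition theorem, proved in Section \ref{S3}. It splits a $k$-dimensional space of functions of small energy into $k-r$ clusters, at a cost independent of $k$, and an $r$-dimensional remainder whose spectral embedding gives little weight to any small ball. The factor $\log k$ arises only when the remainder is cut by random half-spaces. There it can be computed precisely, using the estimates of Section \ref{S4}.

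Several ingredients come from earlier work. The use of isotropy of the spectral embedding is from \cite{LOT14,LRTV12}, and rounding by Gaussian half-spaces goes back to \cite{KMS98}. Passing to a subset of least conductance appears in \cite{OT14} and in the work of Lau discussed in \cite{Li26}. Li \cite{Li26} uses a dimension count in which every set either satisfies a Poincar\'e inequality or counts twice, and so do we. What is new is a count whose cost does not depend on $k$, a cutoff by the resolvent that separates the clusters from the remainder, and a rounding that loses no constant factor.

\section{Preliminaries}\label{S2}

Throughout, $\Gamma=(V,E)$ is a locally finite graph, finite or infinite, with symmetric weights $\mu_{xy}\ge0$ and degrees $\mu(x)=\sum_y\mu_{xy}>0$. Self-loops are allowed and connectedness is not required. We write $\vol(A)=\sum_{x\in A}\mu(x)$, $|E(A,B)|=\sum_{x\in A,y\in B}\mu_{xy}$ and $\Delta f(x)=f(x)-\mu(x)^{-1}\sum_y\mu_{xy}f(y)$.

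To treat both ends of the spectrum at once, we fix signs $\sigma_{xy}=\sigma_{yx}\in\{\pm1\}$ and put
\[
\mathcal R_q(f)=\frac{\frac12\sum_{x,y}\mu_{xy}|f(x)-\sigma_{xy}f(y)|^q}{\sum_x\mu(x)|f(x)|^q},\qquad q=1,2.
\]

\begin{defi}
For $\Omega\subset V$ and $1\le k\le\sharp\Omega$ let
\begin{gather*}
\lambda_k^\sigma(\Omega)=\inf_{\dim W=k}\ \max_{0\ne f\in W}\mathcal R_2(f),\\
\Lambda^\sigma_k(\Omega)=\inf_{f_1,\dots,f_k}\max_i\mathcal R_2(f_i),\qquad
h^\sigma_k(\Omega)=\inf_{f_1,\dots,f_k}\max_i\mathcal R_1(f_i).
\end{gather*}
All functions have finite support in $\Omega$. The $f_i$ are nonzero with disjoint supports, and in $h_k^\sigma$ they take values in $\{0,\pm1\}$.
\end{defi}

For $\sigma\equiv1$ these are $\lambda_k$, $\Lambda_k$ and the $k$-way Cheeger constant $h_k$. For $\sigma\equiv-1$, $\mathcal R_2$ is the Rayleigh quotient of $2-\Delta$, and $1-\mathcal R_1(\one_{V_1}-\one_{V_2})$ is the ratio \eqref{ratio}. In that case
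\[
\lambda_k^\sigma=2-\bar\lambda_k,\qquad h_k^\sigma=1-\bar h_k .
\]

We shall fix $\lambda>\lambda_k^\sigma(\Omega)$, prove each estimate with $\lambda$ in place of $\lambda_k^\sigma(\Omega)$, and let $\lambda\downarrow\lambda_k^\sigma(\Omega)$. There is a $k$-dimensional space of functions, supported in a finite set $\Omega'\subset\Omega$, on which $\mathcal R_2\le\lambda$. We pass to the double cover $X=\Omega'\times\{\pm1\}$, with measure $m(x,s)=\mu(x)$ and involution $-(x,s)=(x,-s)$. The points $(x,s)$ and $(y,\sigma_{xy}s)$ are joined with weight $\mu_{xy}$. From now on $x,y$ denote points of $X$, the lifted weights are again called $\mu$, and norms and inner products of functions refer to $m$. The norm $\|\cdot\|$ is that of $\ell^2(X,m)$. A function $f$ on $\Omega'$ corresponds to the odd function $(x,s)\mapsto sf(x)$.

A \emph{kernel} is a symmetric function $\nu\ge0$ on $X\times X$ with $\nu_{-x,-y}=\nu_{xy}$ and $\sum_y\nu_{xy}\le m(x)$. We adjoin a point $*$ at which all functions vanish, and put $\nu_{x*}=\nu_{*x}=m(x)-\sum_{y\in X}\nu_{xy}$. With sums over $X\cup\{*\}$, define
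\[
\En_\nu(f)=\tfrac12\sum_{x,y}\nu_{xy}|f(x)-f(y)|^2,\qquad
\Va_\nu(f)=\tfrac12\sum_{x,y}\nu_{xy}|f(x)-f(y)|,
\]
and $\phi_\nu(A)=\En_\nu(\one_A)/m(A)$. The function $f$ may be vector valued. We omit the index when $\nu=\mu$. For odd functions, $\En(f)/\|f\|^2$ and $\Va(f)/\|f\|_1$ are $\mathcal R_2$ and $\mathcal R_1$. So we have a $k$-dimensional space $W_0$ of odd functions with
\begin{equation}\label{W0}
\En(f)\le\lambda\|f\|^2\qquad(f\in W_0).
\end{equation}

Nonempty sets $A_1,\dots,A_j\subset X$ are called \emph{separated} if the $2j$ sets $\pm A_i$ are pairwise disjoint. For $j=k$ the functions $\one_{A_i}-\one_{-A_i}$ then show that $h_k^\sigma(\Omega)\le\max_i\phi(A_i)$.

\begin{lemma}\label{standard}
Let $\nu$ be a kernel.
\begin{itemize}
\item[$(i)$] If $0\ne f\ge0$, there is a nonempty $A\subset\{f>0\}$ with $\phi_\nu(A)\le\Va_\nu(f)/\|f\|_1$. Moreover $\Va_\nu(f^2)\le\sqrt{2\En_\nu(f)}\,\|f\|$, so there is also such a set with $\phi_\nu(A)\le\sqrt{2\En_\nu(f)}/\|f\|$.
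\item[$(ii)$] Let $\nu(B,B')=\sum_{x\in B,y\in B'}\nu_{xy}$. Suppose that $\nu(B,A\setminus B)\ge h\min\{m(B),m(A\setminus B)\}$ for all $B\subset A$, where $h>0$. Then every $f$ with mean zero on $A$ satisfies
\[
\|\one_Af\|^2\le h^{-2}\sum_{x,y\in A}\nu_{xy}|f(x)-f(y)|^2 .
\]
\item[$(iii)$] If the $f_i$ have disjoint supports, then $\En_\nu(\sum f_i)\le2\sum\En_\nu(f_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is the co-area formula and the Cauchy--Schwarz inequality. Part $(ii)$ is the classical Cheeger inequality \cite{Chu97} for the graph on $A$ in which the missing weight is put on self-loops. Part $(iii)$ holds because an edge meets at most two supports.
\end{proof}

If $f$ is odd, then $f_+$ has half the squared norm of $f$ and at most half its energy. By $(i)$, disjointly supported nonzero odd functions with $\En(f_i)\le\Lambda\|f_i\|^2$ therefore give separated sets
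\begin{equation}\label{sweep}
A_i\subset\{f_i>0\}\quad\text{with}\quad\phi(A_i)\le\sqrt{2\Lambda}.
\end{equation}

Finally, let $W\subset W_0$ have dimension $r\ge1$. An orthonormal basis of $W$ defines the \emph{embedding} $F:X\to\R^r$. Put $u=F/|F|$, with $u=0$ where $F=0$, and
\[
\rho_{xy}=\langle u(x),u(y)\rangle,\qquad w(x)=m(x)|F(x)|^2,\qquad B(e,s)=\{x:|u(x)-e|\le s\},
\]
where $e$ always denotes a unit vector. The weight $w$ does not depend on the basis, and it decreases if $W$ is replaced by a subspace. We have $w(X)=r$, $\En(F)\le\lambda r$, and
\begin{equation}\label{iso}
\sum_xw(x)\langle u(x),e\rangle^2=1,\qquad\text{hence}\qquad w(B(e,\tfrac12))\le2 .
\end{equation}
We shall often use the identity
\begin{equation}\label{polar}
|F(x)-F(y)|^2=\big(|F(x)|-|F(y)|\big)^2+2|F(x)||F(y)|(1-\rho_{xy}).
\end{equation}

\section{Clusters and the diffuse remainder}\label{S3}

The aim of this section is the following decomposition. Its constants do not depend on $k$.

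\begin{theo}\label{dec}
Let $0<\tau\le\frac1{100}$, $\delta=\tau/200$ and $K=16\delta^{-4}$, and assume \eqref{W0}. Then for some $0\le r\le k$ there are nonzero odd functions $f_1,\dots,f_{k-r}$ with disjoint supports and $\En(f_i)\le K\lambda\|f_i\|^2$. If $r\ge1$, there is in addition an $r$-dimensional space $W\subset W_0$, whose embedding $F$ has the following properties.
\begin{itemize}
\item[$(a)$] There is an even function $a$ with $0\le a\le|F|$ that vanishes on the supports of the $f_i$ and satisfies $\|a\|^2\ge(1-\tau)r$ and $\En(a)\le K\lambda r$.
\item[$(b)$] There is a set $D=-D$ with $w(X\setminus D)\le\tau r$ and $w(D\cap B(e,\delta))\le\tau$ for every $e$.
\end{itemize}
\end{theo}

Let $Pf(x)=m(x)^{-1}\sum_y\mu_{xy}f(y)$ and $\Delta_X=1-P$, so that $\En(f)=(\Delta_Xf,f)$. We work with the resolvent
\[
R=\Lambda(\Lambda+\Delta_X)^{-1}=\frac{\Lambda}{1+\Lambda}\sum_{n\ge0}\Big(\frac P{1+\Lambda}\Big)^n,\qquad\Lambda=\delta^{-4}\lambda .
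\]
It preserves positivity, commutes with the involution, and satisfies $R\one\le\one$. Hence $\nu_{xy}=(R\one_{\{x\}},\one_{\{y\}})$ is a kernel, and $\En_\nu(f)=(f-Rf,f)$. By the spectral theorem,
\begin{equation}\label{nu}
\En_\nu(f)\le\|f\|^2\ \text{ for all }f,\qquad\En_\nu(f)\le\delta^4\|f\|^2\ \text{ for }f\in W_0.
\end{equation}

The first lemma turns sets that are moderately good for $\nu$ into functions of small energy for $\mu$.

\begin{lemma}\label{cutoff}
Let $A_1,\dots,A_j$ be separated with $\phi_\nu(A_i)\le\frac14$. Let $U=\bigcup_i(A_i\cup-A_i)$ and $v=R\one_U$.
\begin{itemize}
\item[$(i)$] There are nonzero odd functions $f_1,\dots,f_j$ with disjoint supports in $\{v>\frac12\}$ and $\En(f_i)\le8\Lambda\|f_i\|^2$.
\item[$(ii)$] If $F$ is the embedding of an $r$-dimensional subspace of $W_0$, then $a=(1-2v)_+|F|$ satisfies
\[
\En(a)\le16\Lambda r,\qquad\|a\|^2\ge r-8w(U)-16\delta^4r.
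\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The $2j$ nonnegative functions $R\one_{\pm A_i}$ have sum $v\le1$, so at each point at most one of them exceeds $\frac12$. Put $\psi_i=(R\one_{A_i}-\frac12)_+$. Then $(\psi_i,\one_{A_i})\ge\frac34m(A_i)-\frac12m(A_i)$, and so $\|\psi_i\|^2\ge m(A_i)/16$. Since $\Delta_XR=\Lambda(1-R)$,
\[
\En(\psi_i)\le\En(R\one_{A_i})=\Lambda\big((R-R^2)\one_{A_i},\one_{A_i}\big)\le\tfrac14\Lambda m(A_i).
\]
The functions $f_i(x)=\psi_i(x)-\psi_i(-x)$ satisfy $\En(f_i)\le4\En(\psi_i)$ and $\|f_i\|^2=2\|\psi_i\|^2$, which proves $(i)$.

$(ii)$ Let $f=|F|$, so that $\En(f)\le\lambda r\le\Lambda r$. Expanding the squares gives
\[
\En(vf)=(\Delta_Xv,vf^2)+\tfrac12\sum_{x,y}\mu_{xy}v(x)v(y)(f(x)-f(y))^2.
\]
As $\Delta_Xv=\Lambda(\one_U-v)\le\Lambda$ and $0\le v\le1$, we get $\En(vf)\le2\Lambda r$. Hence
\[
\En(a)\le\En(f-2vf)\le(1+2\sqrt2)^2\Lambda r\le16\Lambda r .
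\]
Finally $1-(1-2v)_+^2\le4v$, and
\[
(v,|F|^2)=\sum_{x\in U,\,y\in X}\nu_{xy}|F(y)|^2\le2w(U)+4\En_\nu(F)\le2w(U)+4\delta^4r.\qedhere
\]
\end{proof}

\begin{lemma}\label{types}
Every nonempty set $A_0$ with $\phi_\nu(A_0)\le\frac18$ contains a nonempty set $A$ with $\phi_\nu(A)\le\frac18$ of one of the following types.
\begin{itemize}
\item[I.] Every $f$ with mean zero on $A$ satisfies
\[
\|\one_Af\|^2\le256\sum_{x,y\in A}\nu_{xy}|f(x)-f(y)|^2.
\]
\item[II.] $A$ is the disjoint union of two nonempty sets with $\phi_\nu\le\frac14$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ minimize $\phi_\nu$ among the nonempty subsets of $A_0$. For a partition $A=B\cup B'$ into nonempty sets,
\[
\En_\nu(\one_B)+\En_\nu(\one_{B'})=\phi_\nu(A)m(A)+2\nu(B,B').
\]
Since $\En_\nu(\one_{B'})\ge\phi_\nu(A)m(B')$, we get $\phi_\nu(B)\le\frac18+2\nu(B,B')/m(B)$, and likewise for $B'$. So $A$ is of type II if $\nu(B,B')\le\frac1{16}\min\{m(B),m(B')\}$ for some partition. Otherwise it is of type I by Lemma \ref{standard}$(ii)$.
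\end{proof}

The next lemma produces a new set whenever the embedding is not diffuse. Call $e$ \emph{heavy} if $w(B(e,\delta))>\tau$, and let $D$ be the complement of the union of the balls $B(e,\delta)$ with $e$ heavy. Then $D=-D$ and $w(D\cap B(e,\delta))\le\tau$ for every $e$.

\begin{lemma}\label{heavy}
Suppose that $w(X\setminus D)>\tau r$, and let $U\subset X$ satisfy $w(U)\le17\delta^2r$. Then for some $e$ there is a nonempty set $A_0\subset B(e,2\delta)\setminus U$ with $\phi_\nu(A_0)\le\frac18$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_N$ be a maximal family of heavy vectors at mutual distances greater than $4\delta$. The balls $B(e_i,5\delta)$ cover $X\setminus D$, so $N\ge\tau r/2$ by \eqref{iso}. The functions
\[
\chi_i=\min\{1,(2-|u-e_i|/\delta)_+\}
\]
are supported in the disjoint balls $B(e_i,2\delta)$. Let $|F(x)|\ge|F(y)|$. At most two of the $\chi_i$ are nonzero on $\{x,y\}$, so by \eqref{polar}
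\begin{align*}
&\sum_i\big(|F(x)|\chi_i(x)-|F(y)|\chi_i(y)\big)^2\\
&\qquad\le2\big(|F(x)|-|F(y)|\big)^2+4\delta^{-2}|F(y)|^2|u(x)-u(y)|^2\\
&\qquad\le4\delta^{-2}|F(x)-F(y)|^2.
\end{align*}
Put $\psi_i=|F|\chi_i-\one_U|F|\chi_i$. Both parts of \eqref{nu} give
\[
\sum_i\En_\nu(\psi_i)\le8\delta^{-2}\En_\nu(F)+2w(U)\le42\delta^2r,
\]
whereas $\sum_i\|\psi_i\|^2\ge N\tau-w(U)\ge(20000-17)\delta^2r$. Hence $\En_\nu(\psi_i)<\|\psi_i\|^2/128$ for some $i$, and Lemma \ref{standard}$(i)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
We build a separated family of $n_1$ sets of type I and $n_2$ sets of type II, all with $\phi_\nu\le\frac18$, together with a space $W\subset W_0$ of dimension $r=k-n_1-n_2$. We maintain two properties:
\begin{itemize}
\item every $f\in W$ has mean zero on each set of type I;
\item $w(A\cup-A)\le16\delta^2$ for each set $A$ of type II, where $w$ is the weight of $W$.
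\end{itemize}
Both persist when $W$ is replaced by a subspace. We start with the empty family and $W=W_0$.

Suppose that $n_2\ge r$ at some stage. Splitting the sets of type II gives $n_1+2n_2\ge k$ separated sets with $\phi_\nu\le\frac14$. Lemma \ref{cutoff}$(i)$ then yields $k$ functions, and the theorem holds without a remainder.

Suppose that $n_2<r$, and let $U$ be the union of the chosen sets and their negatives. These sets are disjoint, so summing the inequalities of type I gives
\[
w(U)\le512\,\En_\nu(F)+16\delta^2n_2\le(512\delta^4+16\delta^2)r\le17\delta^2r .
\]
If $w(X\setminus D)\le\tau r$, then $(b)$ holds. Lemma \ref{cutoff}, applied to the $k-r$ chosen sets, gives the functions $f_i$ and property $(a)$, because $136\delta^2+16\delta^4\le\tau$. In this case we are done.

Otherwise Lemmas \ref{heavy} and \ref{types} give a set $A\subset B(e,2\delta)\setminus U$ of type I or II. Since $2\delta<1$ and $U=-U$, the family remains separated when we add $A$. If $A$ is of type I, we pass to a hyperplane of $W$ whose elements have mean zero on $A$. If $A$ is of type II, we pass to the hyperplane $\{\langle F,c\rangle:c\perp e\}$. By \eqref{iso} the new weight of $A$ is then
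\[
\sum_{x\in A}w(x)\big(1-\langle u(x),e\rangle^2\big)\le4\delta^2w(B(e,2\delta))\le8\delta^2,
\]
and $-A$ has the same weight. Each step lowers $r$ by one, so the process stops.
\end{proof}

\section{Gaussian half-spaces}\label{S4}

We record three elementary properties of $Q$. For $0\le z'\le z$,
\begin{gather}
\tfrac23\min\{1,z\}\le1-Q(z)\le\min\{1,\sqrt{2/\pi}\,z\},\label{Q1}\\
\tfrac12e^{-z^2}\le Q(z)\le e^{-z^2/2},\label{Q2}\\
Q(z')\ge\big(1+\sqrt{2/\pi}\,(z-z')\big)Q(z).\label{Q3}
\end{gather}
The first follows from the concavity of $1-Q$. The lower bound in the second follows from $(z+s)^2/2\le z^2+s^2$, and the upper bound is standard. The third holds because $-Q'/Q$ is increasing and equals $\sqrt{2/\pi}$ at $0$.

Fix $t>0$ and put $p=\Pb(Z>t)$. For standard normal variables $Z,Z'$ that are jointly normal with correlation $\rho$, let $\kappa(\rho)=\Pb(Z'>t\mid Z>t)$.

\begin{lemma}\label{kappa}
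With $b=\sqrt{(1-\rho)/(1+\rho)}$ we have
\[
Q\big(b\sqrt{t^2+2}\big)\le\kappa(\rho)\le Q(bt).
\]
The function $\kappa$ is increasing, and it is convex on $[-1,1]$ if $t\ge1$.
\end{lemma}

\begin{proof}
Plackett's formula \cite{Pla54} states that
\[
p\,\kappa'(\rho)=\frac{e^{-t^2/(1+\rho)}}{2\pi\sqrt{1-\rho^2}} .
\]
The logarithmic derivative of the right-hand side has the sign of $\rho(1+\rho)+t^2(1-\rho)$, which is positive for $t\ge1$. We have $\kappa(-1)=0$ and $\kappa(1)=1$. The substitution $\rho=(1-y^2)/(1+y^2)$ therefore shows that $\kappa(\rho)=\Pb(Y>b)$, where $Y$ has density proportional to $e^{-t^2y^2/2}/(1+y^2)$ on $(0,\infty)$. The ratio of this density to that of $|Z|/t$ is decreasing, and its ratio to that of $|Z|/\sqrt{t^2+2}$ is increasing. Hence $Y$ lies stochastically between these two variables.
\end{proof}

Now let $F$ and $D$ be as in Theorem \ref{dec}, with $r\ge1$. For a standard Gaussian vector $g$ in $\R^r$ put
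\[
H_g=\{x:\langle g,u(x)\rangle>t\}.
\]
We call $g$ \emph{large} if $w(H_g\cap D)>2\tau$. Since $H_{-g}=-H_g$, the vectors $g$ and $-g$ are large simultaneously.

\begin{lemma}\label{large}
Let $0<\eta\le1$, $c=\min\{\eta,\delta^2\}/10$ and
\begin{equation}\label{t}
t^2=2(1+\eta)\log k+T,
\end{equation}
where $T$ is sufficiently large in terms of $\eta$ and $\tau$. Then, for every $x$ with $F(x)\ne0$,
\[
\Pb(g\text{ is large}\mid x\in H_g)\le e^{-ct^2}.
\]
\end{lemma}

\begin{proof}
By property $(b)$, if $g$ is large then $w(H_g\setminus B(u(x),\delta))>\tau$. The conditional expectation of this weight is $\sum w(y)\kappa(\rho_{xy})$, summed over the $y$ with $\rho_{xy}<1-\delta^2/2$. We split the sum and use Lemma \ref{kappa} and \eqref{Q2}.

The points with $\rho_{xy}>\eta/8$ have total weight at most $64/\eta^2$ by \eqref{iso}, and for them $b^2\ge\delta^2/4$. The other points have total weight at most $k\le e^{(1-\eta/2)t^2/2}$, and for them $b^2\ge1-\eta/4$. By Markov's inequality the probability in question is at most
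\[
\tau^{-1}\big(64\eta^{-2}e^{-\delta^2t^2/8}+e^{-\eta t^2/8}\big).
\]
This is at most $e^{-ct^2}$ when $T$ is large.
\end{proof}

\section{The dual Cheeger estimate}\label{S5}

We can now prove the main result. The choices $\sigma\equiv\mp1$, together with \eqref{Q1}, give Theorem \ref{introA}.

\begin{theo}\label{main}
For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, such that $\lambda_k^\sigma(\Omega)\le1/C_\eta$ implies
\[
1-h_k^\sigma(\Omega)\ge Q\Big(\sqrt{\big((1+\eta)\log k+C_\eta\big)\lambda_k^\sigma(\Omega)}\Big).
\]
\end{theo}

\begin{proof}
We may assume $\eta\le1$. Apply Theorem \ref{dec} with $\tau=\eta/400$, take $c$ and $t$ as in Lemma \ref{large}, and put
\[
z_0=t\sqrt{\lambda/2},\qquad z=(1+\eta)z_0,\qquad\alpha=Q(z),\qquad\zeta=\min\{1,z\}.
\]
Throughout, $T$ is large and $\lambda$ is small, both in terms of $\eta$ only. Then
\begin{equation}\label{choice}
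\sqrt{2K\lambda}\le\frac{\eta\zeta}{80},\qquad e^{-ct^2}<\frac{\eta\alpha}6 .
\end{equation}
Indeed, the first inequality follows from $\sqrt{2K\lambda}\le2\sqrt K\,z/t$ if $z\le1$, and from the smallness of $\lambda$ if $z>1$. For the second, $\lambda\le c/4$ gives $z^2\le ct^2/2$, and we use \eqref{Q2}.

We shall find $k$ separated sets with $\phi\le1-\alpha$. Since
\[
z^2=(1+\eta)^2\big((1+\eta)\log k+T/2\big)\lambda,
\]
this proves the theorem after a change of $\eta$.

By \eqref{sweep}, \eqref{choice} and \eqref{Q1}, the functions $f_1,\dots,f_{k-r}$ give $k-r$ such sets, contained in $\{a=0\}$. For the remaining ones it suffices, by Lemma \ref{standard}$(i)$, to find separated sets $S_1,\dots,S_r\subset\{a>0\}$ with
\begin{equation}\label{Si}
\Va(a^2\one_{S_i})\le(1-\alpha)\|a^2\one_{S_i}\|_1,\qquad w(S_i\cap D)\le2\tau .
\end{equation}
We choose them one at a time. Suppose that $S_1,\dots,S_n$ have been found, where $0\le n<r$.

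\emph{Step 1: little has been removed.} Let $Y=\bigcup_{i\le n}(S_i\cup-S_i)$, $\omega=a^2\one_{X\setminus Y}$ and $M=\|\omega\|_1$. Then $w(Y)\le\tau r+4\tau n\le5\tau r$, so $M\ge(1-6\tau)r\ge r/2$. We use the triangle inequality for $\Va$, Lemma \ref{standard}$(i)$, \eqref{Si} and $1-\alpha\le\zeta$ to get
\[
\Va(\omega)\le\sqrt{2K\lambda}\,r+5\tau\zeta r\le\frac{\eta\zeta}{40}\,r\le\frac{\eta\zeta}{20}\,M .
\]
For $f\ge0$ put
\[
I(f)=\sum_{x,y\in X}\mu_{xy}\min\{f(x),f(y)\}=\|f\|_1-\Va(f).
\]
Then
\begin{equation}\label{J}
I(\omega)\ge\Big(1-\frac{\eta\zeta}{20}\Big)M\ge\Big(1-\frac\eta{10}\Big)r .
\end{equation}

\emph{Step 2: a random half-space is good on average.} Let $\bar\rho$ be the mean of $\rho_{xy}$ with respect to the weights $\mu_{xy}\min\{\omega(x),\omega(y)\}$. The minimum is at most $|F(x)||F(y)|$, so \eqref{polar} gives
\[
(1-\bar\rho)I(\omega)\le\En(F)\le\lambda r .
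\]
Thus $1-\bar\rho\le\lambda/(1-\eta/10)$. For large $T$ and small $\lambda$ it follows that
\[
(t^2+2)\frac{1-\bar\rho}{1+\bar\rho}\le\Big(1+\frac\eta4\Big)^2z_0^2 .
\]
We have $z-(1+\eta/4)z_0\ge\frac38\eta z$. So Lemma \ref{kappa} and \eqref{Q3} give $\kappa(\bar\rho)\ge(1+\eta\zeta/4)\alpha$. By Jensen's inequality and \eqref{J},
\begin{align*}
\Ex\,I(\omega\one_{H_g})&=p\sum_{x,y}\mu_{xy}\min\{\omega(x),\omega(y)\}\kappa(\rho_{xy})\\
&\ge p\,I(\omega)\kappa(\bar\rho)\ge\Big(1+\frac{\eta\zeta}6\Big)\alpha pM .
\end{align*}
Since $\Ex\|\omega\one_{H_g}\|_1=pM$, the random variable
\[
\Xi=I(\omega\one_{H_g})-\alpha\|\omega\one_{H_g}\|_1
\]
satisfies $\Ex\,\Xi\ge\eta\alpha\zeta pM/6$.

\emph{Step 3: large vectors contribute less.} We have $\Xi\le(1-\alpha)\|\omega\one_{H_g}\|_1$. By Lemma \ref{large} and \eqref{choice},
\[
\Ex\big[\Xi\,\one_{\{g\text{ large}\}}\big]\le\zeta pMe^{-ct^2}<\Ex\,\Xi .
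\]
Hence some $g$ that is not large has $\Xi>0$. The set $S_{n+1}=H_g\cap\{\omega>0\}$ is nonempty and satisfies \eqref{Si}. It is disjoint from $-S_{n+1}$ and from the symmetric set $Y$. This completes the induction.
\end{proof}

\section{Disjointly supported functions}\label{S6}

By Lemma \ref{standard}$(iii)$ we have $\lambda_k^\sigma\le2\Lambda_k^\sigma$. We now prove the converse with the optimal leading constant.

\begin{theo}\label{functions}
For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, such that
\[
\Lambda_k^\sigma(\Omega)\le\Big(\big(\tfrac12+\eta\big)\log k+C_\eta\Big)\lambda_k^\sigma(\Omega).
\]
\end{theo}

\begin{proof}
Assume $\eta\le\frac1{10}$. Choose $\ell>0$ with $\pi^2/\ell^2\le\eta/8$, and put $c_0=\ell e^{-\ell}/2$. Apply Theorem \ref{dec} with $\tau=\eta^2c_0/4$. We may assume $r\ge1$. Take $c$ and $t$ as in Lemma \ref{large}, with $T$ large in terms of $\eta$.

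Let $\psi$ be the odd function on $\R$ with
\[
\psi(t+y/t)=e^{(y-\ell)/2}\sin(\pi y/\ell)\qquad(0\le y\le\ell)
\]
that vanishes elsewhere on $[0,\infty)$. Then $|\psi|\le1$. Put $\theta=\Ex\,\psi(Z)^2$. The normal density at $t+y/t$ is $e^{-y-y^2/(2t^2)}$ times its value at $t$. So, as $t\to\infty$,
\[
\frac\theta p\to\ell e^{-\ell},\qquad\frac{\Ex\,\psi'(Z)^2}{t^2\theta}\to\frac14+\frac{\pi^2}{\ell^2}.
\]
We may therefore assume that $\theta\ge c_0p$, that $\Ex\,\psi'(Z)^2\le(1+\eta)t^2\theta/4$, and that $2pe^{-ct^2}\le\eta\theta$.

If $Z,Z'$ have correlation $\rho$, then the Hermite expansion and the inequality $1-\rho^j\le j(1-\rho)$ give
\[
\Ex(\psi(Z)-\psi(Z'))^2\le2(1-\rho)\,\Ex\,\psi'(Z)^2 .
\]
For the odd function $\xi=a\,\psi(\langle g,u\rangle)$ we obtain from \eqref{polar}
\[
\Ex(\xi(x)-\xi(y))^2\le\theta(a(x)-a(y))^2+\Ex\,\psi'(Z)^2\,|F(x)-F(y)|^2 .
\]
Hence $\Ex\,\En(\xi)\le L\theta r$, where $L=(K+(1+\eta)t^2/4)\lambda$.

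Take $n=\lceil\eta/p\rceil$ independent copies $g_1,\dots,g_n$ of $g$, with corresponding functions $\xi_1,\dots,\xi_n$. The odd functions
\[
\hat\xi_i=\operatorname{sgn}(\xi_i)\Big(|\xi_i|-\max_{j\ne i}|\xi_j|\Big)_+
\]
have disjoint supports in $\{a>0\}$. We estimate their energy and their norm.

Fix $x,y$ and write $\nabla f=f(x)-f(y)$. Let $G_i$ be the event that some $\xi_j$ with $j\ne i$ is nonzero at $x$ or at $y$. It is independent of $g_i$ and has probability at most $4(n-1)p\le4\eta$. We claim that
\[
\sum_i(\nabla\hat\xi_i)^2\le\sum_i(1+8\cdot\one_{G_i})(\nabla\xi_i)^2 .
\]
If at most one $\xi_j$ is nonzero on $\{x,y\}$, then $\hat\xi_i=\xi_i$ there for all $i$. Otherwise all the $G_i$ occur, at most two terms on the left are nonzero, and $|\nabla\hat\xi_i|\le2\max_j|\nabla\xi_j|$. This proves the claim, and hence
\[
\Ex\sum_i\En(\hat\xi_i)\le(1+32\eta)Ln\theta r .
\]

Let $Y_i=\|\one_D\hat\xi_i\|^2$ if $g_i$ is not large, and $Y_i=0$ otherwise. Then $Y_i\le4\tau$, since $|\hat\xi_i|\le|F|$ and $\hat\xi_i$ is supported in $H_{g_i}\cup-H_{g_i}$. At a given point, all $\xi_j$ with $j\ne i$ vanish with probability at least $1-2\eta$, independently of $g_i$. By Lemma \ref{large} and $\|\one_Da\|^2\ge(1-2\tau)r$,
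\[
\Ex\,Y_i\ge(1-2\eta)(\theta-2pe^{-ct^2})\|\one_Da\|^2\ge(1-4\eta)\theta r .
\]

With $L'=\frac{1+32\eta}{1-5\eta}L$ we conclude that
\[
\Ex\sum_i\big(Y_i-\En(\hat\xi_i)/L'\big)\ge\eta n\theta r\ge\eta^2c_0r=4\tau r .
\]
Every term is at most $4\tau$, so for some outcome at least $r$ terms are positive. The corresponding functions satisfy $\En(\hat\xi_i)<L'\|\hat\xi_i\|^2$. Together with $f_1,\dots,f_{k-r}$ they show that $\Lambda_k^\sigma(\Omega)\le L'$. By \eqref{t}, $L'$ is at most $((\frac12+O(\eta))\log k+C_\eta)\lambda$. A change of $\eta$ completes the proof.
\end{proof}

\begin{rem}
For finite graphs with $\Omega=V$ and $\sigma\equiv1$, the order $\log k$ can also be obtained by applying the theorem of \cite{Li26} to a resolvent and then arguing as in Lemma \ref{cutoff}$(i)$. This does not give the constant $\frac12$.
\end{rem}

\section{Graphs with a gap in the spectrum}\label{S7}

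A diffuse remainder forces additional small eigenvalues. It is therefore absent when the spectrum has a gap.

\begin{theo}\label{gap}
There is an absolute constant $C$ such that, for $1\le k<\sharp\Omega$,
\[
\min\{\Lambda_k^\sigma(\Omega),\lambda_{k+1}^\sigma(\Omega)\}\le C\lambda_k^\sigma(\Omega).
\]
In particular, $\lambda_{k+1}^\sigma(\Omega)>C\lambda_k^\sigma(\Omega)$ implies $h_k^\sigma(\Omega)\le\sqrt{2C\lambda_k^\sigma(\Omega)}$.
\end{theo}

\begin{proof}
Apply Theorem \ref{dec} with $\tau=\frac1{100}$. If $r=0$, then $\Lambda_k^\sigma(\Omega)\le K\lambda$. Suppose that $r\ge1$, and choose an odd integer $n$ with $(1-\delta^2/2)^{2n-2}\le\tau$. The map $G=a\,u^{\otimes n}$ is odd, and $|G|=a$. By \eqref{polar} and $1-\rho^n\le n(1-\rho)$,
\[
\En(G)\le\En(a)+n\En(F)\le(K+n)\lambda r .
\]

Diagonalize $\En$ on the space of odd functions supported in $\{a>0\}$. Let $\Pi$ be the orthogonal projection onto the span of the eigenfunctions with eigenvalue at most $L=4(K+n)\lambda$, and let $N$ be its rank. Applying $\Pi$ to each coordinate, we have $\|G-\Pi G\|^2\le r/4$ and $\|G-\one_DG\|^2\le\tau r$. Hence
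\[
\|\Pi(\one_DG)\|\ge\big(\sqrt{3/4-\tau}-\sqrt\tau\big)\sqrt r\ge\sqrt{r/2}.
\]
Let $S$ be the operator on $\ell^2(X,m)$ with integral kernel $\one_D(x)\one_D(y)\langle G(x),G(y)\rangle$. Then
\[
\|\Pi(\one_DG)\|^2=\operatorname{tr}(\Pi S)\le\sqrt N\,\|S\|_{\mathrm{HS}},\qquad
\|S\|_{\mathrm{HS}}^2\le\sum_{x,y\in D}w(x)w(y)\rho_{xy}^{2n}.
\]
For fixed $x$, the points $y\in B(\pm u(x),\delta)$ contribute at most $2\tau w(x)$ by property $(b)$. The other points contribute at most $\tau w(x)$ by \eqref{iso} and the choice of $n$. So $\|S\|_{\mathrm{HS}}^2\le3\tau r$, and $N\ge r/(12\tau)>r$.

The range of $\Pi$ and $f_1,\dots,f_{k-r}$ thus span a space of dimension at least $k+1$. By Lemma \ref{standard}$(iii)$, $\En(f)\le2L\|f\|^2$ on this space, so $\lambda_{k+1}^\sigma(\Omega)\le2L$. The last assertion follows from \eqref{sweep}.
\end{proof}

\section{Sharpness of the estimates}\label{S8}

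The first two examples are the usual ones for lower bounds of this kind, cf.\ \cite{LOT14}. We keep track of the constants. Both are bipartite, so they apply to both ends of the spectrum.

\begin{example}\label{gauss}
Let $0<\lambda\le1$ and $k\ge5$, and define $t_k>0$ by $\Pb(Z>t_k)=2/k$. Then $t_k^2=(2+o(1))\log k$. We construct an infinite connected graph without self-loops for which
\begin{equation}\label{lower}
\lambda_k=2-\bar\lambda_k\le\lambda,\qquad\bar h_k\le1-h_k\le q:=Q\big(t_k\sqrt{\lambda/2}\big).
\end{equation}

Put $\rho=(2-\lambda)/(2+\lambda)$, so that $1-\rho<\lambda$ and $(1-\rho)/(1+\rho)=\lambda/2$. Let $g,g'$ be $\rho$-correlated standard Gaussian vectors in $\R^k$, and let $\gamma$ be their law. Take a finite partition of $\R^k$ into cells of positive measure. The vertices are the pairs $(c,\pm)$, where $c$ is a cell, and $(c,+)$ is joined to $(c',-)$ with weight $\Pb(g\in c,\,g'\in c')$. For a linear function $\ell$ on $\R^k$, consider the function whose value at $(c,\pm)$ is the mean of $\ell$ over $c$. As the partition is refined, its Rayleigh quotient tends to $1-\rho$, uniformly in $\ell\ne0$. So $\lambda_k<\lambda$ for a fine partition.

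Borell's theorem \cite{Bor85} states that, among sets $A$ of given Gaussian measure, half-spaces maximize $\Pb(g,g'\in A)$. By Lemma \ref{kappa}, $\gamma(A)\le2/k$ therefore implies $\Pb(g,g'\in A)\le q\gamma(A)$. The graph has volume $2$, so among $k$ disjoint sets of vertices there is one, say $U$, with $\vol(U)\le2/k$. Let $U_\pm\subset\R^k$ correspond to its two sides. The noise operator is positive semidefinite, so
\begin{align*}
|E(U,U)|&=2\Pb(g\in U_+,\,g'\in U_-)\\
&\le\Pb(g,g'\in U_+)+\Pb(g,g'\in U_-)\le q\vol(U).
\end{align*}
This proves \eqref{lower} for the finite graph.

Now attach a homogeneous tree of degree $d\ge\max\{3,4/q\}$ with unit weights by one edge of small weight. Then $\lambda_k<\lambda$ persists. The vertices of a finite set $U$ that lie in the tree add at most $4/d$ times their volume to $|E(U,U)|$, including the new edge. So \eqref{lower} still holds.
\end{example}

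\begin{coro}\label{extremal}
Let $\beta(k,\lambda)$ be the supremum of $h_k^\sigma(\Omega)$ over all graphs and all $\Omega$ with $\lambda_k^\sigma(\Omega)\le\lambda$. Here $\sigma$ may be arbitrary, or identically $1$, or identically $-1$. In each case, as $k\to\infty$,
\[
\beta(k,\lambda)=(1+o(1))\big(1-Q(\sqrt{\lambda\log k})\big)\qquad\text{uniformly in }0<\lambda\le1 .
\]
\end{coro}

\begin{proof}
By concavity, $1-Q(sz)\le s(1-Q(z))$ for $s\ge1$. The lower bound thus follows from Example \ref{gauss}, and the upper bound for $\lambda\le1/C_\eta$ follows from Theorem \ref{main}. For $\lambda>1/C_\eta$ we use $\beta\le1$ and the fact that $Q(\sqrt{\lambda\log k})\to0$ uniformly. Finally let $\eta\to0$.
\end{proof}

\begin{example}\label{cube}
On the cube $\{0,1\}^k$ the eigenvalue $2/k$ of $\Delta$ has multiplicity $k$, so $\lambda_k\le2/k$. With respect to the uniform probability measure, the logarithmic Sobolev inequality \cite{Gro75} reads $\operatorname{Ent}(f^2)\le k(\Delta f,f)$. Among $k$ disjointly supported functions, one has support of measure at most $1/k$. For this function $\operatorname{Ent}(f^2)\ge\|f\|^2\log k$ by Jensen's inequality. Hence $\Lambda_k\ge\frac12\lambda_k\log k$, and the constant $\frac12$ in Theorem \ref{functions} is optimal.
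\end{example}

\begin{rem}\label{open}
The minimum in Theorem \ref{introA} cannot be omitted. A disjoint union of $n$ triangles has $\bar\lambda_{2n}=\frac32$ and $\bar h_{2n}=0$, so the second term cannot be replaced by a number larger than $\frac12$. We do not know whether $\frac12$ is admissible for large $k$. Related to this, Corollary \ref{extremal} concerns $1-\bar h_k$. In the regime $\bar h_k=k^{-\gamma}$ with $\gamma>0$ fixed, our results give the right order for the least possible value of $2-\bar\lambda_k$, but they give the right constant only as $\gamma\to0$.
\end{rem}

\section{The essential spectrum of \texorpdfstring{$\Delta$}{the Laplace operator}}\label{S9}

Let $\Gamma$ be infinite and $\Omega=V$. By the min-max principle, the numbers $\bar\lambda_k$ list the eigenvalues above the essential spectrum and decrease to its top $\bar\lambda^{\mathrm{ess}}$. Similarly, $\bar h_k$ decreases to
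\[
\bar h_\infty=\inf_{S\text{ finite}}\bar h(V\setminus S).
\]
Indeed, choosing pairs one after another gives $\bar h_k\ge\bar h_\infty$, and among $\sharp S+1$ disjoint pairs one avoids $S$. The estimates of \cite{BHJ14} thus concern $k=1$ and $k=\infty$, and Theorem \ref{introA} concerns the eigenvalues in between. It can be restated as follows.

\begin{coro}
Suppose that $\Gamma$ does not contain $k$ disjoint pairs whose ratios \eqref{ratio} all exceed $Q(z)$, and put
\[
\epsilon=\min\Big\{\frac{z^2}{(1+\eta)\log k+C_\eta},\frac1{C_\eta}\Big\}.
\]
Then $(2-\epsilon,2]$ contains no essential spectrum and at most $k-1$ eigenvalues, counted with multiplicity.
\end{coro}

In \cite{BHJ14} it is shown by an example that, in the presence of self-loops, $\bar h_\infty=0$ does not force $\sigma^{\mathrm{ess}}(\Delta)=\{1\}$. We close with an elementary statement that holds in general. Write $\Delta=M-N$, where $M$ is multiplication by $1-\mu_{xx}/\mu(x)$ and $-N$ is the off-diagonal part.

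\begin{prop}
The essential norm of $N$ satisfies
\[
\bar h_\infty\le\|N\|_{\mathrm{ess}}\le2\sqrt{\bar h_\infty}.
\]
Hence $\bar h_\infty=0$ if and only if $\Delta-M$ is compact. In that case $\sigma^{\mathrm{ess}}(\Delta)$ is the set of limit points of the family $(1-\mu_{xx}/\mu(x))_{x\in V}$.
\end{prop}

\begin{proof}
For finite $S$ let $N_S$ be the compression of $N$ to $V\setminus S$, and put $h=\bar h(V\setminus S)$. Since $\|N\|_{\mathrm{ess}}=\inf_S\|N_S\|$, it suffices to show that $h\le\|N_S\|\le2\sqrt h$. The lower bound follows by testing with $\one_{V_1\cup V_2}$.

For the upper bound, splitting a finite set $U\subset V\setminus S$ at random shows that $\sum_{x\ne y\in U}\mu_{xy}\le2h\vol(U)$. Let $f\ge0$ have finite support in $V\setminus S$. Integrating over the level sets of $f^2$ gives
\[
\sum_{x\ne y}\mu_{xy}\min\{f(x),f(y)\}^2\le2h\|f\|^2 .
\]
The same sum with the maximum is at most $2\|f\|^2$. By the Cauchy--Schwarz inequality, $(Nf,f)\le2\sqrt h\,\|f\|^2$. This suffices because $N$ has nonnegative entries. The last assertion is Weyl's theorem.
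\end{proof}

\end{document}
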